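\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}} \newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}} \newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}} \newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}} \newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}} \newcommand{\fn}{\mathfrak{n}}
\newcommand{\NL}{\mathrm{NL}} \newcommand{\QM}{\mathrm{QM}}
\newcommand{\IC}{\mathrm{IC}} \newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pr}{\mathrm{pr}} \newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ol}{\overline} \newcommand{\ve}{\varepsilon}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\title[Noether--Lefschetz cycles at the boundary]
{Noether--Lefschetz cycles on the perfect cone compactification:\\
Quasimodularity from widths and heights}
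\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Noether--Lefschetz cycle $\NL_{g,d}$ parametrizes principally polarized
abelian varieties that receive a map of degree~$d$ from an elliptic curve. We
prove that the closures of these cycles in the perfect cone compactification
of~$\cA_g$ are, in homology, the Fourier coefficients of a quasimodular form of
weight~$2g$ for $\mathrm{SL}_2(\ZZ)$. The boundary contributions are sums over
widths and heights with a Siegel--Veech weight, of the kind used by Goujard and
M\"oller to count torus covers. This extends the modularity theorem of Yao and
Garc\'ia--Greer--Iribar L\'opez from $\cA_g$ to a compactification. We also show
that the statement fails for general toroidal compactifications.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Generating series of special cycles on locally symmetric spaces have been known
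to be modular since the work of Hirzebruch--Zagier and Kudla--Millson
(\cite{KM}). On the moduli space $\cA_g$ of principally polarized abelian
varieties the role of special cycles is played by the {\em Noether--Lefschetz
cycles} $\NL_{g,d}$. They have codimension $g-1$ and parametrize the
$(A,\Theta)$ with a homomorphism $f:E\to A$ from a varying elliptic curve such
that $\deg f^*\Theta=d$. Greer and Lian conjectured that their generating series
is a modular form of weight~$2g$ (see \cite{GLS}). Iribar L\'opez (\cite{IL})
proved this after projection to the tautological ring. Recently Yao (\cite{Yao})
and Garc\'ia--Greer--Iribar L\'opez (\cite{GGI}) proved it in the cohomology
of~$\cA_g$.

In this paper we settle the question whether modularity extends to a
compactification. This is the symplectic analog of a problem of Kudla
(\cite{Ku}). The extension of the cycles $\NL_{g,d}$ to the boundary is raised in
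\cite{GL} and \cite{GLS}, and Lian's formulas for $d$-elliptic curves of genus
two and three (\cite{Lian}) suggest that quasimodular forms should appear.
Kudla's problem has been answered for divisors on orthogonal Shimura varieties
(\cite{BZ}, \cite{EGT}) and studied in higher codimension on ball quotients
(\cite{GT}). For $g=2$ our cycles are sums of Humbert surfaces, whose classes
are classical (\cite[Chapter~IX]{vdG1}). For $g\geq3$ we know of no earlier
modularity statement for their closures.

\begin{Thm}\label{intro:main}
Let $g\geq2$. Let $\ol\cA_g$ be the perfect cone compactification, or any
projective toroidal compactification whose cone decomposition has only rays
spanned by forms of rank one. Then there is a unique class $c_0$ such that
\[
c_0+\sum_{d\geq1}\,[\ol\NL_{g,d}]\,q^d\;\in\;
H_{g^2-g+2}(\ol\cA_g,\QQ)\otimes\QM_{2g}\,,
\]
where $\QM_{2g}$ is the space of quasimodular forms of pure weight $2g$ for
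$\mathrm{SL}_2(\ZZ)$.
\end{Thm}

So the closures span a space of dimension at most $\dim\QM_{2g}$, and they can be
corrected by boundary classes to give a modular form
(Corollary~\ref{cor:corrected}). The proof gives formulas for the boundary terms.
For $g=3$ we find in Section~\ref{sec:examples} that
\begin{equation}\label{eq:g3}
[\ol\NL_{3,d}]=\tfrac{21}2\sigma_5(d)\,\lambda_1^2
+d\sigma_3(d)\bigl(-\tfrac52\lambda_1\delta+\tfrac18\delta^2
-\tfrac{11}{24}\delta_2\bigr)+\tfrac12d^2\sigma_1(d)\,\delta_2\,,
\end{equation}
where $\delta$ and $\delta_2$ are the first two elementary symmetric functions in
the boundary divisors. For $g\leq3$ our statement for the perfect cone
compactification also holds in the Chow group. For larger~$g$ we make no claim
about Chow groups, where modularity is in general open already on~$\cA_g$.

The hypothesis on the cone decomposition cannot be dropped. By the next result no
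weight and level work for all toroidal compactifications.

\begin{Thm}\label{intro:neg}
For all $g\geq2$ and $M\geq1$ there is a smooth projective cone decomposition
such that the classes $[\ol\NL_{g,1}],\dots,[\ol\NL_{g,M}]$ are linearly
independent on the associated compactification.
\end{Thm}

\medskip
Our method comes from the work of Goujard and M\"oller (\cite{GM}) on torus
covers. They cut a cover into cylinders of widths $w_i$ and heights $h_i$. In the
presence of a Siegel--Veech weight this leads to sums of the shape
\begin{equation}\label{eq:GM}
\sum_{w,h}\;\frac{h_0}{w_0}\cdot(\text{polynomial in }w)\cdot
\prod_i w_i\,q^{w_ih_i},
\end{equation}
where $w$ is a flow on a graph. They recognize such a sum in the Fourier
expansion of a product of functions derived from the Kronecker function
$F_\tau(u,v)$, with one factor per edge. Quasimodularity then comes from the
Laurent expansion. Oberdieck and Pixton (\cite{OP}) use the same mechanism for the
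Gromov--Witten classes of a fixed elliptic curve.

An abelian variety has no cylinders, and a perfect cone in general has no graph.
Nevertheless we show that the branches of $\ol\NL_{g,d}$ on which the elliptic
curve degenerates contribute sums of the shape~\eqref{eq:GM}. The rays of the
cone take the place of the edges, see Proposition~\ref{prop:SV}. Unlike in
\cite{GM} we keep both variables of~$F_\tau$ until the last step. This is why we
obtain pure weight and level one, although the cones need not be unimodular.

\medskip
The proof of Theorem~\ref{intro:main} is organized as follows. In
Section~\ref{sec:boundary} we split $\ol\NL_{g,d}$ near a boundary stratum into two
parts, according to whether the elliptic curve degenerates or stays smooth.
Sections~\ref{sec:SV} and~\ref{sec:Kron} prove the quasimodularity of the first
part. Section~\ref{sec:smooth} deduces that of the second part from the theorem on
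the open moduli spaces. In general a cohomology class is not determined by its
restrictions to strata. We show in Theorem~\ref{thm:detect} that in degree at
most $2g-2$ the restrictions we have computed do suffice.

\subsection*{Notation}
Cohomology has rational coefficients, extended to $\CC$ when needed. We write
$q=e^{2\pi i\tau}$, $D=q\,\partial/\partial q$ and
$G_m=-\frac{B_m}{2m}+\sum_{d\ge1}\sigma_{m-1}(d)q^d$. A sequence $(a_d)_{d\geq1}$
in a finite-dimensional vector space~$W$ is {\em quasimodular of weight $m>0$} if
$\sum_{d\geq0}a_dq^d\in W\otimes\QM_m$ for some $a_0$, which is then unique.
Linear maps preserve this property, and it can be checked after applying an
injective linear map.

\section{Noether--Lefschetz cycles near the boundary}\label{sec:boundary}

This section sets up the boundary charts. Its goal is
Proposition~\ref{prop:branches}, which lists the branches of $\ol\NL_{g,d}$ in such
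a chart.

\subsection{The cycles}

The stack $\widetilde\NL_{g,d}$ of homomorphisms $f:E\to A$ of degree~$d$ is smooth
and finite over $\cA_g$, see \cite{GL}. By definition $\NL_{g,d}$ is the
push-forward of its fundamental cycle. We use the same name for its pull-back to
level covers.

Let $H=\ZZ^{2g}$ with its symplectic form, and regard the Siegel space $\HH_g$ as a
space of complex structures on $H_\RR$. For a sublattice
$P=\ZZ a\oplus\ZZ b$ of~$H$ put $d(P)=|\langle a,b\rangle|$. If $d(P)>0$, the
complex structures preserving $P_\RR$ form a submanifold
$\HH_P\cong\HH_1\times\HH_{g-1}$. Taking $P=f_*H_1(E,\ZZ)$ shows that the pull-back
of $\NL_{g,d}$ to $\HH_g$ is $\sum_{d(P)=d}\HH_P$. In particular
$\NL_{1,d}=\sigma_1(d)[\cA_1]$. We will use the following result.

\begin{Thm}[{\cite[Theorem~1.1]{Yao}, \cite{GGI}}]\label{thm:open}
For every $g\geq2$ the classes $[\NL_{g,d}]\in H^{2g-2}(\cA_g)$, $d\geq1$, are the
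Fourier coefficients of positive index of a modular form of weight $2g$ for
$\mathrm{SL}_2(\ZZ)$.
\end{Thm}

\subsection{Toroidal charts}\label{sec:charts}

The facts in this subsection can be found in \cite{AMRT} and
\cite[Chapters~III--V]{FC}. Fix $n\geq3$, let $\Gamma$ be the principal congruence
subgroup of level~$n$ and put $\cA_g(n)=\Gamma\backslash\HH_g$. Let $X$ be the
toroidal compactification for a projective and simplicial $\Gamma$-admissible
decomposition~$\Sigma$. It has finite quotient singularities, so we identify its
homology with its cohomology. Let $\pi:X\to\cA_g(n)^{\rm Sat}$ be the map to the
Satake compactification.

The Satake strata correspond to the $\Gamma$-orbits of primitive isotropic
sublattices $I\subset H$. We always write
\[
r=\operatorname{rk}I,\qquad k=g-r .
\]
The stratum of $I$ is $S\cong\cA_k(n)$, and the normalization of its closure is
$\cA_k(n)^{\rm Sat}$. Let $\cX\to S$ be the universal abelian variety.

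For a point of $\HH_g$ the group $G=H_\RR/I^\perp$ is an extension of an abelian
variety $A'\in S$ by the torus $I\otimes\CC^*$. The lattice $I^\vee=H/I^\perp$ maps
to $G$ by a period homomorphism~$\gamma$, and $A=G/\gamma(I^\vee)$. The induced
map $\bar\gamma:I^\vee\to A'$ also classifies the extension~$G$, via the
polarization. Let $\Gamma_I\subset\Gamma$ be the subgroup fixing $I$ pointwise.
Then $\Xi^+=\Gamma_I\backslash\HH_g$ is an open subset of the top of a tower
\[
\Xi\longrightarrow B\longrightarrow S\,,
\]
and $\Xi^+\subset\Xi$ is a homotopy equivalence. Here $B$ is an abelian scheme, and
$\bar\gamma$ defines an isogeny from $B$ to the fiber power $\cX^r$. The space
$\Xi$ is a torsor under the torus with cocharacter lattice $n\,\Sym^2I$, where
$\Sym^2I\subset I\otimes I$ denotes the symmetric tensors. Both $G$ and $\gamma$ are
defined and algebraic on all of~$\Xi$. A cocharacter $Q$ multiplies $\gamma(w)$ by
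the cocharacter $Qw\in I$.

Let $\theta\in H^2(\cX)$ be the symmetric theta class, normalized to vanish on the
zero section. For $w\in I^\vee$ let $\theta(w)\in H^2(B)$ be its pull-back by
$\bar\gamma(w)$. It is quadratic in~$w$, and it vanishes on~$\Xi$ because the
Poincar\'e bundles are trivialized there. The zero section of $\cX$ has class
$\theta^k/k!$ (\cite{DM}). Hence for $w\neq0$ the smooth subvariety
$B_w=\{\bar\gamma(w)=0\}$ has class
\begin{equation}\label{eq:Bw}
[B_w]=\theta(w)^k/k!\;\in H^{2k}(B)\,.
\end{equation}

The cones of $\Sigma$ attached to $I$ consist of positive semidefinite tensors in
$\Sym^2I_\RR$. We call such a cone $\sigma$ {\em interior} if it contains a
positive definite tensor. In this case the cones in $\Sym^2I_\RR$ that contain
$\sigma$, together with their faces, form a finite fan $\Delta_\sigma$. Let
$\pr:U_\sigma\to B$ be the toric bundle containing $\Xi$ with this fan, and let
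$D_\sigma\subset U_\sigma$ be the closure of the stratum of~$\sigma$. It is a
bundle of complete simplicial toric varieties over~$B$. The map
$\Xi^+\to\cA_g(n)$ extends to a local isomorphism from a neighborhood of
$D_\sigma$ to~$X$. The induced maps $D_\sigma\to\pi^{-1}(S)$ are finite, and
finitely many of them cover $\pi^{-1}(S)$. The map $\pi^{-1}(S)\to S$ is
topologically locally trivial. For $I=0$ we have $\sigma=0$ and $D_0=\cA_g(n)$.

\subsection{Two kinds of branches}

Let $I\neq0$. We define two kinds of cycles. For $k\geq1$ let $Y_d$ be the
push-forward to $B$ of the fundamental cycle of
\[
\bigl\{(f:E\to A',\,\bar\gamma)\in\widetilde\NL_{k,d}\times_{\cA_k}B\;:\;
f^\vee\circ\bar\gamma=0\bigr\},
\]
where $f^\vee:A'\to E$ is the dual map. For $k=0$ put $Y_d=0$.

For $w\in I^\vee$ and $h\in I$ with $w(h)>0$ let $C_{w,h}$ be the push-forward to
$\Xi$ of the fundamental cycle of
\[
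\bigl\{(\gamma,t)\in\Xi\times\CC^*\;:\;\gamma(w)=h(t)\bigr\}.
\]
It lies over $B_w$. Over each point of $B_w$ it consists of translates of the
subtorus whose cocharacters span
\begin{equation}\label{eq:L}
L_{w,h}=\{Q\in\Sym^2I_\RR\;:\;Qw\in\RR h\}.
\end{equation}
Its closure $\ol C_{w,h}\subset U_\sigma$ therefore meets the stratum of a cone if
and only if $L_{w,h}$ meets the relative interior of that cone. It then does so
over every point of~$B_w$.

\begin{Prop}\label{prop:branches}
Let $\sigma$ be an interior cone and $d\geq1$. In a neighborhood of $D_\sigma$ the
pull-back of the cycle $\ol\NL_{g,d}$ is equal to
\[
\pr^*Y_d\;+\;\frac12\sum_{w(h)=d}\ol C_{w,h}\,.
\]
Only finitely many terms of the sum meet $D_\sigma$.
\end{Prop}

\begin{proof}
Consider a branch, given by a lattice $P$, whose closure contains a point of
$D_\sigma$. Choose a disc centered at that point whose punctured part lies in the
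branch and in~$\Xi$. Since $\widetilde\NL_{g,d}$ is finite over $\cA_g$, we may
assume after a finite cover that the monodromy around the puncture preserves~$P$.
The logarithm of this monodromy is $N:H\to I^\vee\to I$, where the second map is
a tensor in the relative interior of a cone containing~$\sigma$. This tensor is
positive definite, so $\ker N=I^\perp$. Hence either $P\subset I^\perp$ or
$0\neq NP\subset P\cap I$. The two cases exclude each other since $d(P)\neq0$. It
remains to identify on $\Xi^+$ the sum of the $\HH_P$ in each case.

The lattices $P\subset I^\perp$ that span a complex line correspond to
homomorphisms $E\to G$. The composition $f:E\to A'$ again has degree~$d$.
Conversely, $f$ lifts to $G$ if and only if $f^*G$ splits, that is, if
$f^\vee\circ\bar\gamma=0$. The lift is then unique. So these lattices give
$\pr^*Y_d$.

If $P\cap I\neq0$, write $P\cap I=\ZZ h$ and $P=\ZZ h\oplus\ZZ b$. Let
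$w\in I^\vee$ be the class of~$b$, with the sign chosen so that $w(h)=d$. The pair
$(h,\,b\bmod\ZZ h)$ is determined by $P$ up to a common sign. The plane $P_\RR$ is
a complex line if and only if $b=zh$ for some $z\in\CC$. In this case
$\gamma(w)=h(t)$ with $t=e^{2\pi iz}$. Conversely, a solution $t=e^{2\pi iz}$ of this
equation defines a lift $b=zh\in H$ of~$w$, unique modulo $\ZZ h$. So these
lattices give $\frac12\sum C_{w,h}$.

Finally, $B_w$ surjects onto $S$. Hence every $\ol C_{w,h}$ that meets $D_\sigma$
meets a fixed fiber of $D_\sigma\to S$. This fiber is compact, and the pull-back of
$\ol\NL_{g,d}$ is a locally finite cycle.
\end{proof}

\section{Widths, heights and Siegel--Veech weight}\label{sec:SV}

We now compute the class of $\ol C_{w,h}$. {\em From here to the end of
Section~\ref{sec:detect} all rays of $\Sigma$ have rank one.}

Fix $I\neq0$ and an interior cone $\sigma$. The rays of $\Delta_\sigma$ have
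primitive generators $n\,\ell_i\otimes\ell_i$ with $\ell_i\in I$ primitive. We
number them so that $\ell_0$ gives a ray of~$\sigma$. Let $x_i\in H^2(U_\sigma)$ be
$n$ times the class of the $i$-th toric divisor.

Let $\cJ$ be the collection of index sets $J\ni0$ whose rays span a cone of
$\Delta_\sigma$ and for which $(\ell_i)_{i\in J}$ is a basis of $I_\QQ$. Let
$I_J\subset I$ be the lattice with this basis. Given $J\in\cJ$, we define the
{\em widths} $w_i$ of $w\in I^\vee_\CC$ and the {\em heights} $h_i$ of
$h\in I_\CC$ by
\[
w_i=w(\ell_i),\qquad h=\sum_{i\in J}h_i\ell_i\,,\qquad\text{so that}\qquad
w(h)=\sum_{i\in J}w_ih_i\,.
\]
Choose $\alpha\in I^\vee_\RR$ and $\beta\in I_\RR$ outside all rational hyperplanes,
and so small that $|\alpha_i|<1$ and $|\beta_i|<[I:I_J]^{-1}$ for all $J$ and
$i\in J$. Adding them does not change the sign of a non-zero width or height of a
lattice vector. Put
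\begin{align*}
\kappa_J(w,h)&=\prod_{i\in J}\tfrac12\bigl(\sgn(w_i+\alpha_i)+\sgn(h_i+\beta_i)\bigr),\\
p_J(w,h)&=[I:I_J]\;\frac{\theta(w)^k}{k!}\;h_0\prod_{i\in J\setminus\{0\}}w_i\,x_i\,.
\end{align*}
The function $p_J$ is a homogeneous polynomial of degree $2k+r$ in $(w,h)$ with
values in $H^{2g-2}(U_\sigma)$. It contains the factor
$\frac{h_0}{w_0}\prod_{i\in J}w_i$ of~\eqref{eq:GM}.

\begin{Prop}\label{prop:SV}
If $w(h)>0$, then $[\ol C_{w,h}]=\sum_{J\in\cJ}\kappa_J(w,h)\,p_J(w,h)$ in
$H^{2g-2}(U_\sigma)$.
\end{Prop}

The proof uses the displacement rule of Fulton and Sturmfels in the following
form.

\begin{Lemma}\label{lem:FS}
Let $\Xi'$ be a torsor over a smooth variety under a torus with cocharacter
lattice~$N$, and let $U'\supset\Xi'$ be the toric bundle of a finite simplicial
fan. Let $\varphi:N\to N'$ be a map with finite cokernel to a lattice of rank~$m$,
and let $\Phi:\Xi'\to N'\otimes\CC^*$ be a $\varphi$-equivariant morphism. Suppose
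that $e\in N'_\RR$ lies in no image $\varphi(K)$ of a cone with
$\dim\varphi(K)<m$. Then
\[
\bigl[\,\ol{\Phi^{-1}(1)}\,\bigr]=\sum_{\dim K=m,\;\;e\in\varphi(K)}
\bigl|\det(\varphi(\rho))_{\rho\in K}\bigr|\;\prod_{\rho\in K}[U'_\rho]\,,
\]
where $\rho$ runs over the primitive generators of $K$ and $U'_\rho$ is the toric
divisor of~$\rho$.
\end{Lemma}

\begin{proof}
We may assume $e\in N'$. The closures of $\Phi^{-1}(e(s))$ for $s\in\CC^*$ form an
algebraic family of cycles. Their limit at $s=0$ can be computed locally on the
base, where the torsor is trivial and $\Phi$ is a homomorphism. By \cite{FS} the
limit is the sum of the orbit closures of the listed cones $K$, with multiplicities
$[N':\varphi(N\cap\RR K)]$. The orbit closure of $K$ has class
$[N\cap\RR K:\bigoplus_\rho\ZZ\rho]\prod_\rho[U'_\rho]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:SV}]
Over $B_w$ the point $\gamma(w)$ lies in $I\otimes\CC^*$. Let $N'=I/(I\cap\QQ h)$
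and let $\Phi(\gamma)$ be the image of $\gamma(w)$ in $N'\otimes\CC^*$. The cycle
$C_{w,h}$ is $\Phi^{-1}(1)$ multiplied by the divisibility of~$h$, and
$\varphi(n\,\ell_i\otimes\ell_i)=n\,w_i\ell_i$. By Lemma~\ref{lem:FS}
and~\eqref{eq:Bw},
\begin{equation}\label{eq:displ}
[\ol C_{w,h}]=\frac{\theta(w)^k}{k!}\sum_K
\bigl|\det\nolimits_I\bigl(h,(w_i\ell_i)_{i\in K}\bigr)\bigr|\prod_{i\in K}x_i\,.
\end{equation}
Here $K$ runs over the cones with $r-1$ rays for which the determinant is non-zero
and $e\in\sum_{i\in K}\RR_{>0}\,w_i\ell_i+\RR h$. We choose
\[
e=-s\,\ell_0+\ve\beta,\qquad s=\sgn(w_0+\alpha_0).
\]
For all small $\ve>0$ this vector is generic as required, and the list of cones
does not depend on~$\ve$.

Suppose that $K$ is on the list. Then
\begin{equation}\label{eq:cone}
c\,h+\ve\beta=s\,\ell_0+\sum_{i\in K}t_i\,w_i\ell_i\,,
\end{equation}
where $c$ and the $t_i$ are affine functions of $\ve$, and $t_i>0$ for small
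$\ve>0$. Setting $\ve=0$ and applying $w$ gives
$c\,w(h)=|w_0|+\sum t_iw_i^2\geq0$. If $c$ vanished at $\ve=0$, then so would all
the $t_i$, and~\eqref{eq:cone} would give $\ell_0=0$. So $c>0$ at $\ve=0$, and
$\ell_0$ is not in the span of the $\ell_i$ with $i\in K$. Every maximal cone of
$\Delta_\sigma$ is simplicial and contains~$\sigma$, hence $J=K\cup\{0\}$ belongs
to~$\cJ$. Comparing coordinates in~\eqref{eq:cone} we find
\begin{equation}\label{eq:signs}
\sgn h_0=s,\qquad \sgn(h_i+\beta_i)=\sgn w_i\neq0\quad(i\in K).
\end{equation}

Conversely, let $J\in\cJ$ satisfy~\eqref{eq:signs}. Then~\eqref{eq:cone} holds with
$c=(s-\ve\beta_0)/h_0>0$ and $t_i=(ch_i+\ve\beta_i)/w_i>0$, so $J\setminus\{0\}$ is
on the list.

Condition~\eqref{eq:signs} says exactly that
$\kappa_J(w,h)\,h_0\prod_{i\in K}w_i\neq0$. In that case this number is positive,
and its product with $[I:I_J]$ is the absolute value of the determinant
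in~\eqref{eq:displ}.
\end{proof}

\section{Constant coefficients of products of Kronecker functions}\label{sec:Kron}

In this section we sum the formula of Proposition~\ref{prop:SV} over $w$ and~$h$.
For a single $J$ the sum diverges, because $h_0$ is unbounded when $w_0=0$. We
therefore keep elliptic variables and let them tend to zero only after summing
over~$J$.

\subsection{The Kronecker function}

We recall from \cite[Section~3]{Za}, see also \cite[Section~5.2]{GM}, the
meromorphic function on $\CC^2\times\HH_1$ given for
$|\Re u|,|\Re v|<-\log|q|$ by
\begin{equation}\label{eq:Fdef}
F_\tau(u,v)=\tfrac12\coth\tfrac u2+\tfrac12\coth\tfrac v2
-2\sum_{a,b\geq1}\sinh(au+bv)\,q^{ab}.
\end{equation}
It is symmetric in $u$ and $v$, and for $a,b\in\ZZ$ it satisfies
\begin{align}
F_\tau(u+2\pi i(a\tau+b),v)&=e^{-av}F_\tau(u,v),\label{eq:ell}\\
F_{-1/\tau}(u/\tau,v/\tau)&=\tau\,e^{uv/2\pi i\tau}F_\tau(u,v).\label{eq:mod}
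\end{align}
Write $\Re u=\beta'\log|q|$ and $\Re v=\alpha'\log|q|$. If
$\alpha',\beta'\notin\ZZ$, then
\begin{equation}\label{eq:Fourier}
F_\tau(u,v)=-\sum_{a,b\in\ZZ}\tfrac12\bigl(\sgn(a+\alpha')+\sgn(b+\beta')\bigr)\,
q^{ab}e^{au+bv},
\end{equation}
with absolute and locally uniform convergence. For $|\alpha'|,|\beta'|<1$ this is
obtained by expanding the two $\coth$-terms. The general case follows
from~\eqref{eq:ell}.

\subsection{The series attached to a basis}

For $J\in\cJ$, $u\in I_\CC$ and $v\in I^\vee_\CC$ let
\[
\Theta_J(u,v)=\sum_{w\in I^\vee,\;h\in I}\kappa_J(w,h)\,q^{w(h)}e^{w(u)+v(h)}.
\]
Only terms with $w(h)\geq0$ occur. We consider these series on the open set
$\Omega$ where $u$, $v$ and $q$ are small and where, for all $J$ and $i\in J$, the
numbers $-\Re u_i$ and $-\Re v_i$ have the signs of $\beta_i$ and $\alpha_i$. We say
that $(u,v)$ has {\em degree one}, and we expand functions near $u=v=0$ into
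homogeneous parts.

The next statement is a higher rank version of the observation of
G\"ottsche--Zagier (\cite{GZ}) that indefinite theta series with isotropic walls are
meromorphic Jacobi forms. Similar sums over torsion points appear in~\cite{BCG}.

\begin{Prop}\label{prop:Theta}
The series $\Theta_J$ converges on $\Omega$, and $\Theta_J\cdot\prod_{i\in J}u_iv_i$
extends holomorphically to a neighborhood of $u=v=q=0$. The homogeneous part of
degree $m$ of $\Theta_J$ has coefficients in $\QM_{r+m}$.
\end{Prop}

\begin{proof}
For $\mu,\nu\in\RR$ put
$F^{\mu,\nu}_\tau(u,v)=e^{\mu v}F_\tau(u+2\pi i(\mu\tau+\nu),v)$.
By~\eqref{eq:ell} this depends only on $(\mu,\nu)$ modulo $\ZZ^2$. We split the sum
over $h$ into the cosets $\mu+I_J$. We detect $I^\vee$ inside $I_J^\vee$ by
averaging $e^{2\pi i\,w(\nu)}$ over $\nu\in I/I_J$. Then~\eqref{eq:Fourier} gives
the convergence and the formula
\begin{equation}\label{eq:product}
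\Theta_J(u,v)=\frac{(-1)^r}{[I:I_J]}\sum_{\mu,\nu\in I/I_J}\;
\prod_{i\in J}F_\tau^{\mu_i,\nu_i}(u_i,v_i).
\end{equation}
Take representatives with $0\leq\mu_i<1$. Then~\eqref{eq:Fdef} shows that
$u_iv_i\,F^{\mu_i,\nu_i}_\tau(u_i,v_i)$ is holomorphic near $u_i=v_i=0$ for every
$\tau\in\HH_1$, and bounded there as $\Im\tau\to\infty$.

Next, we have $F^{\mu,\nu}_{\tau+1}=F_\tau^{\mu,\mu+\nu}$, and by~\eqref{eq:mod}
\[
F^{\mu,\nu}_{-1/\tau}(u/\tau,v/\tau)=\tau\,e^{uv/2\pi i\tau}\,F_\tau^{\nu,-\mu}(u,v).
\]
Both substitutions permute the terms of~\eqref{eq:product}. Since
$G_2(-1/\tau)=\tau^2G_2(\tau)-\tau/4\pi i$, the function
$\Theta^\natural=e^{2G_2\,v(u)}\Theta_J$ is $1$-periodic in $\tau$ and satisfies
\[
\Theta^\natural(u/\tau,v/\tau;-1/\tau)=\tau^r\,\Theta^\natural(u,v;\tau).
\]
So the coefficients of its part of degree $m$ are holomorphic modular forms of
weight $r+m$. Multiplying by $e^{-2G_2\,v(u)}$ gives the claim.
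\end{proof}

\subsection{Summing over widths and heights}

Let $p_J(\partial_u,\partial_v)$ be the differential operator with constant
coefficients that multiplies $e^{w(u)+v(h)}$ by $p_J(w,h)|_{D_\sigma}$. Put
\[
T(u,v)=\sum_{J\in\cJ}p_J(\partial_u,\partial_v)\,\Theta_J(u,v),
\]
and let $T_0$ be the part of degree zero of this $H^{2g-2}(D_\sigma)$-valued
function.

\begin{Thm}\label{thm:Tate}
For $d\geq1$ the coefficient of $q^d$ in $T_0$ is independent of $(u,v)$ and equal
to $\sum_{w(h)=d}[\ol C_{w,h}]|_{D_\sigma}$. This sequence of classes is
quasimodular of weight~$2g$.
\end{Thm}

\begin{proof}
By Proposition~\ref{prop:Theta} there is a product $\Pi$ of linear forms in $(u,v)$
such that $\Pi\,T$ is holomorphic near $u=v=q=0$. So extracting the coefficient of
$q^d$ commutes with extracting homogeneous parts. On $\Omega$,
Proposition~\ref{prop:SV} shows that for $d\geq1$ the coefficient of $q^d$ in $T$ is
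\[
\sum_{w(h)=d}[\ol C_{w,h}]|_{D_\sigma}\;e^{w(u)+v(h)}.
\]
By Proposition~\ref{prop:branches} this sum is finite. It is thus an entire
function, and its part of degree zero is its value at the origin. This proves the
first claim.

The operators $p_J(\partial_u,\partial_v)$ are homogeneous of order $2k+r$. Hence
$T_0$ involves only the parts of degree $2k+r$ of the $\Theta_J$, whose coefficients
have weight $2k+2r=2g$. Evaluating $T_0$ at any point with $\Pi\neq0$ proves the
second claim.
\end{proof}

\section{Quasimodularity of the branches with smooth elliptic curve}\label{sec:smooth}

The cycles $Y_d$ are Noether--Lefschetz cycles on $S$ with coefficients in a local
system. We deduce their quasimodularity from Theorem~\ref{thm:open}, applied in all
dimensions between $k$ and~$g$.

\begin{Thm}\label{thm:smooth}
The sequence $[Y_d]\in H^{2g-2}(B)$ is quasimodular of weight $2g$.
\end{Thm}

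For $k=0$ there is nothing to prove, so let $k\geq1$. Let $V$ be the standard
representation of $\mathrm{Sp}_{2k}$, and also the local system it defines on~$S$.
The eigenspaces of multiplication by integers on $B$ give a decomposition
\[
H^*(B)=\bigoplus_{p,m}H^p\bigl(S,\textstyle\bigwedge^m(V\otimes\QQ^r)\bigr).
\]
Let $\iota$ be the finite map from $\widetilde\NL_{k,d}\times_{\cA_k}S$ to~$S$. The
zero section of a family of elliptic curves lies in the eigenspace with
$(p,m)=(0,2)$. Its pull-back by $f^\vee$ is the flat section $a\wedge b$ of
$\bigwedge^2V$, where $a,b$ is an oriented basis of $f_*H_1(E,\ZZ)$. The cycle $Y_d$
is cut out transversally by $r$ such conditions. Therefore
\begin{equation}\label{eq:Y}
[Y_d]=\iota_*\bigl((a\wedge b)^{\otimes r}\bigr)\in
H^{2k-2}\bigl(S,(\textstyle\bigwedge^2V)^{\otimes r}\bigr).
\end{equation}
For $k=1$ this is $d^r\sigma_1(d)$ times a fixed class. The generating series is then
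a multiple of $D^rG_2$, which has weight~$2g$.

Now let $k\geq2$. Let $W_j$ be the span of all the $(a\wedge b)^{\otimes j}$ with
$a,b\in V$. It is dual to the part of degree $j$ of the coordinate ring of the
Grassmannian of planes in~$V$. The hyperplane section $\langle a,b\rangle=0$ is the
isotropic Grassmannian. By the Borel--Weil theorem its coordinate ring consists in
degree $j$ of the irreducible representation $V_{j,j}$ of highest weight
$(j,j,0,\dots,0)$. Let $\pi_j:W_j\to V_{j,j}$ be the equivariant projection. It
follows that
\begin{equation}\label{eq:harm}
W_r\;\longrightarrow\;\bigoplus_{j=0}^rV_{j,j}\,,\qquad
(a\wedge b)^{\otimes r}\mapsto
\Bigl(\langle a,b\rangle^{r-j}\,\pi_j\bigl((a\wedge b)^{\otimes j}\bigr)\Bigr)_j
\end{equation}
is an isomorphism. Put
$z_{j,d}=\iota_*\pi_j((a\wedge b)^{\otimes j})\in H^{2k-2}(S,V_{j,j})$.

\begin{Lemma}\label{lem:coeff}
For $k\geq2$ and $j\geq0$ the $z_{j,d}$ are the Fourier coefficients of positive
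index of a modular form of weight $2k+2j$.
\end{Lemma}

\begin{proof}
For $j=0$ this is Theorem~\ref{thm:open}. For $j\geq1$ we work in dimension $k+j$,
with an isotropic lattice of rank~$j$, any admissible decomposition as in
Section~\ref{sec:charts}, and an interior cone~$\sigma$. In this proof $\Xi$, $B$ and
$Y_d$ refer to these data.

We first claim that $[\NL_{k+j,d}]$ and $[Y_d]$ have the same pull-back to
$H^*(\Xi^+)=H^*(\Xi)$. A cocharacter in the relative interior of $\sigma$ moves any
compact cycle of $\Xi$ into any given neighborhood of $D_\sigma$. So we may compute
with Proposition~\ref{prop:branches}. By Lemma~\ref{lem:FS} for the trivial fan
and~\eqref{eq:Bw}, the class of $C_{w,h}$ is a multiple of $\theta(w)^k$. This
vanishes on~$\Xi$, which proves the claim.

Next, $\Gamma_I$ is the semidirect product of the fundamental group of $S$ with a
lattice in a unipotent group. The Lie algebra $\fn$ of this group has dual
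$\fn^\vee=(V\otimes\QQ^j)\oplus M$, where $M$ is a trivial representation. The
Chevalley--Eilenberg differential vanishes on $V\otimes\QQ^j$ and maps $M$ to
$\bigwedge^2(V\otimes\QQ^j)$. By Nomizu's theorem (\cite{No}), $H^*(\Xi)$ is the
hypercohomology of the complex of local systems $\bigwedge^\bullet\fn^\vee$ on~$S$.
The pull-back from $B$ is induced by the subcomplex
$\bigwedge^\bullet(V\otimes\QQ^j)$.

The coboundaries inside $\bigwedge^{2j}(V\otimes\QQ^j)$ form a quotient of
$M\otimes\bigwedge^{2j-2}(V\otimes\QQ^j)$, and $V_{j,j}$ does not occur in
$V^{\otimes(2j-2)}$. By complete reducibility $\pi_j$ thus extends to an equivariant
map of complexes $\bigwedge^\bullet\fn^\vee\to V_{j,j}[-2j]$. The resulting linear
map
\[
H^{2k+2j-2}(\cA_{k+j})\longrightarrow H^{2k+2j-2}(\Xi)\longrightarrow
H^{2k-2}(S,V_{j,j})
\]
is independent of $d$ and sends $[\NL_{k+j,d}]$ to $z_{j,d}$. Now apply
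Theorem~\ref{thm:open}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
By~\eqref{eq:Y} and~\eqref{eq:harm} the class $[Y_d]$ has the components
$d^{r-j}z_{j,d}$. By Lemma~\ref{lem:coeff} the $j$-th generating series is $D^{r-j}$
of a modular form of weight $2k+2j$. It is therefore quasimodular of weight~$2g$.
\end{proof}

\section{Detecting cohomology classes on the strata}\label{sec:detect}

So far we control the restrictions of $[\ol\NL_{g,d}]$ to the varieties $D_\sigma$.
Here we show that these restrictions determine the class.

\begin{Thm}\label{thm:detect}
Suppose that $\Sigma$ is projective and simplicial, with rays of rank one. Let
$\xi\in H^i(X)$ with $i\leq2g-2$. If the pull-back of $\xi$ to $D_\sigma$ vanishes
for all $I$, including $I=0$, and all interior cones $\sigma$, then $\xi=0$.
\end{Thm}

This plays the role of the restriction theorem of Arbarello--Cornalba (\cite{AC}) for
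moduli of curves. The proof applies the decomposition theorem to~$\pi$, as
Grushevsky--Hulek (\cite{GH}) did for $g\leq4$. We normalize intersection complexes
so that $\IC(\LL)$ restricts to $\LL$ in degree zero on the open stratum.

\subsection{Intersection cohomology in low degree}

We need the following known vanishing. If $W$ is a non-trivial irreducible algebraic
representation of $\mathrm{Sp}_{2m}$, then
\begin{equation}\label{eq:vanish}
H^p(\cA_m(n),W)=0\qquad\text{for }p<m.
\end{equation}
Indeed, the Satake boundary has codimension $m$, so this group agrees with
intersection cohomology. By \cite{Lo}, \cite{SS} and \cite{BC} the latter is a sum of
relative Lie algebra cohomology groups of unitary representations. These vanish below
the real rank for the given coefficients (\cite[Chapter~V, \S3]{BW}).

\begin{Lemma}\label{lem:IH}
Let $\LL$ be the local system of an algebraic representation of $\mathrm{Sp}_{2k}$.
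Then $IH^p(\cA_k(n)^{\rm Sat},\LL)\to H^p(\cA_k(n),\LL)$ is injective for
$p\leq2k-2$.
\end{Lemma}

\begin{proof}
We may assume that $\LL$ is irreducible, of highest weight $(m_1,\dots,m_k)$. It
suffices to show that $H^p(S',i^!\IC(\LL))=0$ for $p\leq2k-2$ and every boundary
stratum $i:S'\to\cA_k(n)^{\rm Sat}$. The complex $i^!\IC(\LL)$ lives in degrees
greater than the codimension of~$S'$. This settles all strata except those isomorphic
to $\cA_{k-1}(n)$, since the others have codimension at least $2k-1$.

A stratum $S'\cong\cA_{k-1}(n)$ has codimension~$k$. Its link is a nilmanifold for
the Heisenberg algebra $\fn$ of dimension $2k-1$. So the cohomology sheaves of
$i^!\IC(\LL)$ lie in the degrees $2k-a$ with $0\leq a\leq k-1$, where they are
$H^{2k-1-a}(\fn,\LL)$. By Kostant's theorem (\cite{Ko}) this is the irreducible
representation $W_a'$ of $\mathrm{Sp}_{2k-2}$ of highest weight
\[
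(m_1+1,\dots,m_a+1,\;m_{a+2},\dots,m_k).
\]
It contributes to degree $p$ through $H^{p-2k+a}(S',W_a')$, and $p-2k+a\leq a-2$. For
$a\leq1$ this degree is negative. For $a\geq2$ the representation is non-trivial and
the degree is less than $k-1$, so the group vanishes by~\eqref{eq:vanish}.
\end{proof}

\subsection{The decomposition theorem}

\begin{proof}[Proof of Theorem~\ref{thm:detect}]
The sheaves $R^j\pi_*\QQ$ are locally constant on the Satake strata. So the
decomposition theorem (\cite{BBD}, \cite{Sa}) gives
\[
R\pi_*\QQ\cong\bigoplus_{S,j}\IC_{\ol S}(\LL_{S,j})[-j]\,,
\]
where $\LL_{S,j}$ is a direct summand of $R^j\pi_*\QQ|_S$ that is pure of weight~$j$.

First we show that
\begin{equation}\label{eq:j}
\LL_{S,j}\neq0\quad\Longrightarrow\quad j\geq2r.
\end{equation}
The rays have rank one, so an interior cone has at least $r$ of them. Hence
$\pi^{-1}(S)$ has codimension at least~$r$, and the fibers of $\pi$ over $S$ have
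dimension at most $\dim X-\dim S-r$. If $\LL_{S,j}\neq0$, then by Verdier duality
$\LL_{S,j'}\neq0$ for $j'=2(\dim X-\dim S)-j$. Since $j'$ is at most twice the fiber
dimension, \eqref{eq:j} follows.

Second, let $\widetilde D$ be the disjoint union of finitely many $D_\sigma$ that
cover $\pi^{-1}(S)$, and let $\rho:\widetilde D\to S$ be the projection. It is a
union of toric bundles over an abelian scheme. By the Leray--Hirsch theorem
$R\rho_*\QQ\cong\bigoplus_jR^j\rho_*\QQ[-j]$, and each $R^j\rho_*\QQ$ comes from an
algebraic representation of $\mathrm{Sp}_{2k}$. On stalks, the kernel of
$R^j\pi_*\QQ|_S\to R^j\rho_*\QQ$ has weights less than~$j$
(\cite[Proposition~8.2.5]{De}). So $\LL_{S,j}$ injects into $R^j\rho_*\QQ$. By Zariski
density of the monodromy group, $\LL_{S,j}$ also comes from an algebraic
representation and the injection is split.

Now suppose that $\xi\neq0$, and let $\xi_{S,j}\in IH^{i-j}(\ol S,\LL_{S,j})$ be its
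components. Among the strata with a non-zero component choose $S$ of maximal
dimension. Then choose $j$ maximal with $\xi_{S,j}\neq0$. The other strata with
non-zero components have closures disjoint from~$S$. So the pull-back of $\xi$ to
$\widetilde D$ comes from the summands $\LL_{S,j'}[-j']$ with $j'\leq j$. It thus lies
in the subspace $H^i(S,\tau_{\leq j}R\rho_*\QQ)$ of $H^i(\widetilde D)$. Its image in
$H^{i-j}(S,R^j\rho_*\QQ)$ is the image of $\xi_{S,j}$ under
\[
IH^{i-j}(\ol S,\LL_{S,j})\longrightarrow H^{i-j}(S,\LL_{S,j})\longrightarrow
H^{i-j}(S,R^j\rho_*\QQ).
\]
By~\eqref{eq:j} we have $i-j\leq2k-2$, so the first map is injective by
Lemma~\ref{lem:IH}. The second map is split injective. Hence the pull-back of $\xi$
to $\widetilde D$ is non-zero.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{intro:main}]
The perfect cone decomposition is projective, and its rays have rank one by definition
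(see \cite{SB}). So we treat the general case.

There are finitely many orbits of cones. We can thus choose $n\geq3$ such that the
vectors $\pm\ell$ belonging to distinct rays of a cone are distinct modulo~$n$. Then no
cone has two $\Gamma$-equivalent rays. We order the finitely many $\Gamma$-orbits of
rays and perform the star subdivision at each orbit in turn. The result is a projective
simplicial $\Gamma$-admissible decomposition with the same rays. Let $X$ be the
corresponding compactification. The push-forward along $X\to\ol\cA_g$ multiplies the
class of $\ol\NL_{g,d}$ by a non-zero constant independent of~$d$. So it suffices to
treat $[\ol\NL_{g,d}]\in H^{2g-2}(X)$.

By Theorem~\ref{thm:detect} we may check quasimodularity after pulling back to the
$D_\sigma$. For $I=0$ it holds by Theorem~\ref{thm:open}. For $I\neq0$,
Proposition~\ref{prop:branches} and Theorem~\ref{thm:Tate} give
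\begin{equation}\label{eq:restr}
\sum_{d\geq1}[\ol\NL_{g,d}]|_{D_\sigma}\,q^d=\sum_{d\geq1}\pr^*[Y_d]\,q^d
+\tfrac12\bigl(T_0-T_0|_{q=0}\bigr).
\end{equation}
Both sequences on the right are quasimodular of weight $2g$ by
Theorems~\ref{thm:smooth} and~\ref{thm:Tate}.
\end{proof}

\begin{Cor}\label{cor:corrected}
There are classes $b_d$ supported on $\ol\cA_g\setminus\cA_g$ such that the classes
$[\ol\NL_{g,d}]+b_d$ are the Fourier coefficients of positive index of a modular form
of weight~$2g$.
\end{Cor}

\begin{proof}
Write the series of Theorem~\ref{intro:main} as $\sum_if_iG_2^i$ with $f_i$ modular. By
Theorem~\ref{thm:open} the $f_i$ with $i\geq1$ restrict to zero on $\cA_g$. Hence their
coefficients come from the boundary, and $f_0$ is the required form.
\end{proof}

\section{Other cone decompositions}\label{sec:neg}

Proposition~\ref{prop:branches} did not use the rank of the rays. We now use it to show
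that a fine decomposition separates the cycles from each other.

\begin{proof}[Proof of Theorem~\ref{intro:neg}]
Let $I$ have rank $g$, so that $B$ is a point and $Y_d=0$. We call the subspace
$L_{w,h}$ of~\eqref{eq:L} a {\em wall of degree} $w(h)$. Every wall has codimension
$g-1$ and meets the cone of positive definite tensors. If $Qw\in\RR h$ with $Q$ in a
compact subset of that cone, then $\|w\|\,\|h\|$ is bounded by a constant times $w(h)$.
So the walls of degree at most $M$ are locally finite in the cone.

For each $d\leq M$ choose primitive vectors $w,h$ with $w(h)=d$, and let
$L_d=L_{w,h}$. The annihilator of $L_d$ consists of the products $w\cdot w'$ with
$w'(h)=0$. It determines $\pm w$ and $\pm h$, except that for $g=2$ the two linear
factors may be exchanged, which preserves $|w(h)|$. Hence $L_d$ occurs as a wall only in
degrees divisible by~$d$.

Choose a rational positive definite $Q_d\in L_d$ that lies on no other wall of degree at
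most~$M$. Choose a rational polyhedral cone $K_d$ that is a neighborhood of $Q_d$ and
meets those other walls only at the origin. There is a smooth projective admissible
decomposition in which the finitely many cones $\RR_{\geq0}Q_d$ and $K_d$ are unions of
cones (\cite{AMRT}, \cite[IV.2]{FC}). Then $\sigma_d=\RR_{\geq0}Q_d$ is a ray, and all
cones containing it lie in~$K_d$.

We may check linear independence on the level cover~$X$. By
Proposition~\ref{prop:branches}, for $d'<d$ the cycle $\ol\NL_{g,d'}$ is disjoint from
the projective toric variety $D_{\sigma_d}$. The cycle $\ol\NL_{g,d}$ meets this divisor
properly in a non-zero effective cycle, whose class is non-zero. So the matrix of
restrictions is triangular with non-zero diagonal.
\end{proof}

\section{Examples}\label{sec:examples}

We evaluate~\eqref{eq:restr} for the perfect cone compactification in dimensions two and
three. The first case recovers a classical formula. The second
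proves~\eqref{eq:g3} and shows how the poles of the individual terms cancel. We ignore
constant terms of $q$-series.

Let $\lambda_1$ be the Hodge class, $\delta=\sum x_i$ and $\delta_2=\sum_{i<j}x_ix_j$. On
$U_\sigma$ the toric relations read $\sum_iw(\ell_i)^2x_i=-2\theta(w)$. We use the
Laurent expansion (\cite{Za})
\begin{equation}\label{eq:Laurent}
F_\tau(u,v)=\frac1u+\frac1v-2\sum_{a+b\text{ odd}}D^{\min(a,b)}G_{|a-b|+1}\,
\frac{u^av^b}{a!\,b!}\,.
\end{equation}
For $r=1$ we have $D_\sigma=B$ and $\delta=-2\theta$, and~\eqref{eq:Laurent} gives
\begin{equation}\label{eq:r1}
\tfrac12T_0=DG_{2g-2}\cdot\frac{\theta^{g-1}}{(g-1)!}\,.
\end{equation}

\subsection{The case $g=2$}

The classes $\lambda_1$ and $\delta$ form a basis of $H^2(\ol\cA_2)$. On $\cA_2$ the
cycle $\NL_{2,1}$ is the divisor of the Igusa cusp form of weight~$10$, so there the
series is $10\,G_4\lambda_1$. For $r=1$ both terms of~\eqref{eq:restr} are equal to
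$DG_2\cdot\theta$. We obtain
\[
[\ol\NL_{2,d}]=10\,\sigma_3(d)\,\lambda_1-d\sigma_1(d)\,\delta\,.
\]

\subsection{The case $g=3$}

By \cite{vdG2} and \cite{HT} the classes $\lambda_1^2$, $\lambda_1\delta$, $\delta^2$,
$\delta_2$ form a basis of both $H^4(\ol\cA_3)$ and $CH^2(\ol\cA_3)_\QQ$. Write the
generating series as
\[
f_1\lambda_1^2+f_2\lambda_1\delta+f_3\delta^2+f_4\delta_2\,.
\]
The product locus has class $\frac{21}2\lambda_1^2$ on $\cA_3$, so $f_1=\frac{21}2G_6$.

For $r=1$ the series restricts to $-2f_2\lambda_1\theta+4f_3\theta^2$. The component of
$a\wedge b$ along $\theta$ is $\frac d2\theta$. So $Y_d$ contributes
$5\,DG_4\,\lambda_1\theta$, while~\eqref{eq:r1} contributes $\frac12DG_4\,\theta^2$.
Hence $f_2=-\frac52DG_4$ and $f_3=\frac18DG_4$.

For $r=2$ let $\sigma$ be the cone given by a basis $\ell_0,\ell_1$ of $I$ and by
$\ell_2=\ell_0+\ell_1$. Then $D_\sigma=B$, and we take degrees on a fiber $E\times E$ of
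$\cX^2$. The toric relations give $x_i^2=-2$ and $x_ix_j=2$ for $i\neq j$. Therefore
\[
\delta^2=\delta_2=6,\qquad\theta(w)\,x_1=-2w_0w_2,\qquad\theta(w)\,x_2=2w_0w_1 .
\]
The cycles $Y_d$ contribute $D^2G_2$. We have $\cJ=\{\{0,1\},\{0,2\}\}$. With
$u=a\ell_0+b\ell_1$, $v(\ell_0)=s$, $v(\ell_1)=t$, and subscripts for partial
derivatives,
\begin{align*}
T=&-2F_{uuv}(a,s)\,F_u(b,t)-2F_{uv}(a,s)\,F_{uu}(b,t)\\
&-2F_{uuv}(a-b,s)\,F_u(b,s+t)+2F_{uv}(a-b,s)\,F_{uu}(b,s+t).
\end{align*}
Each term has a pole along $b=0$. Inserting~\eqref{eq:Laurent}, the dependence on
$a,b,s,t$ cancels in degree zero, as it must by Theorem~\ref{thm:Tate}. What remains is
\[
T_0=-\tfrac23DG_4-16\,G_2\,DG_2=4D^2G_2-4DG_4\,.
\]
Hence $6(f_3+f_4)=3D^2G_2-2DG_4$. This gives $f_4=\frac12D^2G_2-\frac{11}{24}DG_4$ and
proves~\eqref{eq:g3}.

There are two independent checks. For $d=1$ we recover van der Geer's class
$\frac{21}2\lambda_1^2-\frac52\lambda_1\delta+\frac18\delta^2+\frac1{24}\delta_2$ of the
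closure of the product locus. Moreover, take Lian's formula for the admissible
$d$-elliptic locus in $\ol{\mathcal M}_3$ (\cite{Lian}), divide it by $4!$ and keep the
terms of weight six. The result has exactly the shape~\eqref{eq:g3}, with $\delta$
replaced by $\delta_0$ and $\delta_2$ replaced by a class independent of~$d$.

\end{document}
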